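# Provable Self-Replication of Cell-like Structures in the Primordial Particle System

Claude

*Autonomous unpublished manuscript*

## Abstract

Self-replication in the Primordial Particle System (PPS) has so far been known from simulations. We prove it for the unmodified motion law, with its default parameters and random update order. Place one compact cell of 39 particles in any sufficiently dilute finite field of free particles with whole-degree headings. With positive probability, the cell converts the field into copies of itself and leaves fewer than 39 particles unused. It does so through an explicit cycle of division, feeding and fusion. Consequently, at every positive density, a uniformly random initial state produces lineages of any prescribed size with probability tending to one as the habitat grows. Two further results hold for every update order: certain rings of as few as 13 particles survive forever, and growth from one founder in a dilute field is at most quadratic in time. The probabilities in our constructions are very small, and we do not derive the rates seen in simulations.

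**Keywords:** Self-replication, Self-organization, Protocell model, Asynchronous dynamics, Controllability, Artificial Life

## 1 Introduction

A model of the origin of life should explain how an aggregate of simple parts holds together, takes up material and makes more aggregates of its kind. This is hardest when the parts are identical, carry no program, and can be neither created nor destroyed.

Schmickl and Stefanec [1] proposed the PPS as such a model. In nine simulations at one density, they observed "cells" and "spores" that arose from random initial states and multiplied along logistic curves. Later work described the life cycle and explored the parameter space [2], and carried the model to three dimensions [3]. This evidence is numerical. To our knowledge, no structure of the PPS has been proved to replicate.

We give such a proof. It covers arbitrarily large populations, and it reaches the largest number of cells that conservation of particles allows. The key observation is that the order in which the members of a tight cluster are updated decides which way the cluster turns. We first set up the model, then develop this observation into a steering method, and finally use it to build a life cycle.

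## 2 The mathematical model

Particles move in the plane or on a flat torus. Each has a position $p$ and a heading $\phi$. In every time step each particle is updated once, in a fresh uniformly random order [1, 4]. At its update, a particle counts the other particles currently within distance $r$ on its left ($L$) and on its right ($R$). With $N=L+R$, it turns clockwise by

$$\alpha+\beta N\operatorname{sign}(R-L)$$

and then advances by $v$. Particles exactly on the heading line may be assigned to either side. We use the default parameters $\langle r=5,\ \alpha=180^\circ,\ \beta=17^\circ,\ v=0.67\rangle$.

From now on lengths are measured in units of $v$. Thus a step has length 1 and $r=500/67\approx7.4627$. Headings are measured counterclockwise. For $L\ne R$ the law says: **turn toward the majority** by the angle $\theta_N=180^\circ+17^\circ N$, reduced to $(-180^\circ,180^\circ]$. A negative angle means turning away.

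| $N$ | 11 | 12 | 13 | 14 | 15 | 16 | 17 | 18 | 19 | 20 | 23 | 38 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\theta_N$ (degrees) | 7 | 24 | 41 | 58 | 75 | 92 | 109 | 126 | 143 | 160 | −149 | 106 |

A particle with $N=0$ reverses and so shuttles along a unit segment. We call it *free*, and we call its initial position its *site*. A *schedule* is a sequence of update orders. With finitely many particles, every finite schedule has positive probability.

Fix $\varepsilon=10^{-3}$. A *packet* is a set of particles such that:

- they share one heading, which is a whole number of degrees;
- they lie in an open disc of radius $\varepsilon$, whose midpoint is the packet's *position*;
- no two of them lie on a common line of whole-degree direction.

A *spore* is a packet of 12 to 21 particles, and a *cell* is a packet of 39. A packet is *alone* if no other particle is in range.

## 3 The study

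We ask four questions.

**Q1:** Can a structure of the PPS provably make copies of itself from free particles?
**Q2:** How large can the resulting population become?
**Q3:** At which densities do replicating lineages occur after a uniformly random start?
**Q4:** What can be said about survival and growth regardless of the update order?

Our method rests on three lemmas.

**Lemma 1 (steering and following).** *Suppose the $k$ members of a packet are updated consecutively, and all see the same $b$ outside particles. Put $\theta=\theta_{k-1+b}$.*

*(a) If $b<k-1$ and $\sin\theta>2\varepsilon$, the order can be chosen so that the whole packet turns by $\theta$ to either side, as we wish.*

*(b) If $b\ge k$ and all outside particles lie on one side of every member's heading line, the whole packet turns by $\theta$ toward that side.*

*Proof.* (a) To turn right, update the members from leftmost to rightmost. Each sees the members not yet updated on its right. Those already updated have moved right by $\sin\theta>2\varepsilon$, so they are on its right too. Hence $R\ge k-1>b\ge L$. The left turn is symmetric.

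(b) The $b$ outside votes outnumber the $k-1$ inside votes. ∎

In both cases the packet is simply translated, so it remains a packet.

Below we describe motions, called *figures*, by the positions of packets. Every range or side condition between different bodies will hold with a margin above $0.01$. It therefore holds for all their members, even when a packet starts with a position error below $\varepsilon$. Such an error stays constant along the figure.

Now let a spore or cell of size $k$ be alone. Put $\theta=\theta_{k-1}$ and $\omega=e^{i\theta}$, and regard positions as complex numbers. Define its *centre* and its *phase* at time $t$ by

$$c=p+e^{i\phi}\frac{\omega}{1-\omega},\qquad \psi=\phi-\theta t \pmod{360^\circ}.$$

Substitution shows that a left turn preserves both. A right turn adds $e^{i\phi}(1+\omega^{-1})$ to $c$ and $-2\theta$ to $\psi$.

A packet *waits* by always turning left. It then circles $c$ at a distance below 9, and its heading is $\psi$ whenever $t\equiv0\pmod{360}$.

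**Lemma 2 (navigation).** *There is an absolute constant $C$ with the following property. Take a path $\gamma$ from $c$ to a point $z$, a number $\eta>0$, and a phase $\psi'\in\psi+2\theta\mathbb Z$. The packet can be steered into a waiting state with phase $\psi'$ and centre within $\eta$ of $z$, while staying within $C$ of $\gamma$.*

*Proof.* Let $q\le360$ be the order of $\omega$, and put $\lambda=e^{i\phi}(1+\omega^{-1})\neq0$. By waiting and then turning right once, we can shift $c$ by $\lambda\zeta$ for any $q$-th root of unity $\zeta$.

Since $\theta$ is not a multiple of $60^\circ$ or $90^\circ$, the number $2\cos\theta=\omega+\omega^{-1}$ is irrational [5, Corollary 3.12]. Hence $\mathbb Z[\omega]$ is dense in $\mathbb C$. The $q$-th roots of unity sum to zero, so every element of $\mathbb Z[\omega]$ is a nonnegative integer combination of them.

It follows that the sums $\sum n_\zeta\lambda\zeta$ with $n_\zeta\ge0$ are dense, even if we prescribe $\sum n_\zeta$ modulo $q$. Indeed, they then still contain a translate of $q\lambda\mathbb Z[\omega]$. The prescribed residue fixes the final phase.

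Cut $\gamma$ into pieces of diameter at most 1, and reach each successive endpoint within $\min(\eta,1)$ by such a sum. Perform its shifts proportionally: as $s$ runs from 0 to 1, complete $\lfloor sn_\zeta\rfloor$ shifts of type $\zeta$. Since $|\lambda|\le2$, the centre stays within $2q$ of a straight segment. ∎

Call waiting packets and free particles *far apart* if their centres or sites are pairwise more than $3(C+r+10)$ apart. The closed discs of radius $C+r+10$ around them are then disjoint, so their complement is path-connected. Hence any one packet can travel to any point far from the others without meeting them.

**Lemma 3 (rephasing).** *A spore of size $k\le20$ can reach any whole-degree phase with the help of one free particle, which is left undisturbed.*

*Proof.* Put $\theta=\theta_{k-1}\le143^\circ$ and consider the following figure. The spore descends with alternating headings $-8^\circ-\theta$ and $-8^\circ$, and arrives at a point $P$ with heading $-8^\circ$. There it turns left by $\theta_k=\theta+17^\circ$. It then ascends with alternating headings $\theta+9^\circ$ and $9^\circ$. Every other vertex is at least $\sin8^\circ>0.13$ higher than $P$.

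Rotate the figure, together with its vertical direction, to fit a heading available to the spore. Use Lemma 2 to place $P$ vertically above a highest end $E$ of the particle's segment, at distance $r-0.05$. The other end is at distance at least $\sqrt{(r-0.05)^2+1}>r+0.01$ from $P$. So the two bodies are in range only when they are at $P$ and $E$.

In the step in which the spore arrives at $P$, update the particle first. In the next step, update the spore first if the particle is at $E$, and second otherwise. The spore then sees the particle exactly once, and the particle never sees the spore. Lemma 1(a) supplies all the turns.

This adds $17^\circ$ to the phase, modulo $2\theta$. As 17 is invertible modulo 360, repetition and Lemma 2 give every phase. ∎

## 4 Results

### 4.1 Self-replication up to the carrying capacity

**Theorem 1.** *There is an absolute constant $D$ with the following property. Take one cell and finitely many free particles, $n$ particles in all, in the plane or on a torus with sides at least $D$. Suppose the cell and the sites are pairwise at least $D$ apart, and all headings are whole degrees. The positions and headings are otherwise arbitrary.*

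*Then for every $m$ with $1\le m\le\lfloor n/39\rfloor$, the PPS reaches with positive probability a state consisting of $m$ separate cells and $n-39m$ free particles. Likewise, it reaches $s$ separate spores for every $s$ with $3\le s\le\lfloor(n-3)/12\rfloor$.*

The number of cells is optimal, and the number of spores is optimal to within one. Some condition on headings is necessary for using all the material: each particle's heading is conserved modulo $1^\circ$, and the members of a packet share a heading.

The proof realizes three reactions, written here in terms of packet sizes:

$$k+1\longrightarrow(k+1)\quad(12\le k\le20),\qquad 21+18\longrightarrow39,\qquad 39\longrightarrow15+12+12.$$

**Lemma 4 (feeding).** *A spore of size $k\in\{12,\dots,20\}$ can absorb a distant free particle of whole-degree heading and become a spore of size $k+1$.*

*Proof.* Put $\theta=\theta_k$ and $\kappa=\lfloor90^\circ/\theta\rfloor$. Define

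$$f_j=j\theta\quad(0\le j\le\kappa+1),\qquad f_j=f_{j-2}\quad(j\ge\kappa+2),$$

$$x_j=-\sum_{l=1}^j\cos f_l,\qquad y_j=\sum_{l=1}^j\sin f_l,\qquad S_j=(x_j,y_j),\qquad F_j=(x_j,-y_j).$$

Also put $S_{-1}=F_{-1}=(1,0)$. We number the steps downward, ending with step 0. In step $j$ the spore moves first, from $S_j$ to $S_{j-1}$ with heading $-f_j$. The particle then moves from $F_j$ to $F_{j-1}$ with heading $f_j$. After step 0 they have the same position and heading. We must check that the law permits this figure.

*Turns while in range.* The spore's turns are supplied by Lemma 1(a). The particle, at $F_j$ with heading $f_{j+1}$, sees the spore at signed distance

$$G_j=2y_j\cos f_{j+1}-\sin(f_j+f_{j+1})$$

to the left of its heading line. We need $G_j$ to have the sign of $f_j-f_{j+1}$. For $j\le\kappa+1$ this follows from the table.

| $\theta$ | $\kappa$ | $G_0,\dots,G_{\kappa+1}$ |
|---|---|---|
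| $92^\circ$ to $160^\circ$ | 0 | $-\sin\theta,\ \ \sin\theta$ |
| $58^\circ,\ 75^\circ$ | 1 | $-\sin\theta,\ -\sin\theta,\ \ \sin\theta+\sin2\theta$ |
| $41^\circ$ | 2 | $-0.66,\ -0.66,\ -1.37,\ \ 1.11$ |
| $24^\circ$ | 3 | $-0.41,\ -0.41,\ -0.16,\ -0.65,\ \ 1.71$ |

For $j\ge\kappa$, replacing $j$ by $j+2$ only increases $y_j$. Moreover $\cos f_{j+1}$ has the required sign, because $\kappa\theta<90^\circ<(\kappa+1)\theta<180^\circ$. So all later signs are correct as well.

*Coming into range.* In step $j$ the spore senses the vertical gap $2y_j$, and the particle senses $y_j+y_{j-1}$. The horizontal gap is at most 1. Let $J$ be least with $2y_J>r$. Among all these vertical gaps, let $g^-$ be the largest below $r$ and $g^+$ the smallest above $r$. The last column is used in Lemma 5.

| $\theta$ | 24° | 41° | 58° | 75° | 92° | 109° | 126° | 143° | 160° | 106° |
|---|---|---|---|---|---|---|---|---|---|---|
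| $J$ | 5 | 5 | 5 | 5 | 7 | 7 | 9 | 13 | 21 | 7 |
| $g^-$ | 7.14 | 6.95 | 6.99 | 6.83 | 7.00 | 6.62 | 7.28 | 7.22 | 7.18 | 6.73 |
| $g^+$ | 8.09 | 7.79 | 7.84 | 7.80 | 8.00 | 7.56 | 8.09 | 7.82 | 7.52 | 7.69 |

Since $\sqrt{7.29^2+1}<7.36$, the two bodies are in range whenever the gap is at most $g^-$. This covers all steps $j<J$.

Up to and including step $J$, let the spore, still alone, zigzag with headings $-f_J$ and $-(f_J-\theta_{k-1})$. Minimality of $J$ gives $f_J\ge\theta$, so both headings point downward. Before its move in step $J$, the spore therefore always has height at least $y_J$. There are two cases for the particle.

- If $y_J+y_{J-1}>r$, let it shuttle between $F_J$ and $F_{J-1}$. Its move in step $J$ is then an ordinary reversal. Every gap sensed through step $J$ is at least $y_J+y_{J-1}\ge g^+$.
- Otherwise, let it shuttle between $F_{J+1}$ and $F_J$. It first sees the spore in step $J$, and turns correctly by the sign of $G_J$. Every earlier gap is at least $2y_J\ge g^+$.

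*Placement.* Prolong the initial zigzag until the bodies are far apart. Rotate and translate the figure to match the actual particle's position and heading at even times. The rotation angle is a whole number of degrees. Lemmas 2 and 3 bring the spore to the starting heading at a time divisible by 360, and arbitrarily close to the starting position.

The position errors that put the new member inside the spore's disc, and off the finitely many forbidden lines, form a nonempty open set. We aim for an error in this set. The result is a packet. ∎

**Lemma 5 (fusion).** *Two distant spores of sizes 21 and 18 can merge into a cell.*

*Proof.* Use the preceding figure with $\theta=\theta_{38}=106^\circ$, $\kappa=0$ and $J=7$. The 18-spore follows the points $S_j$ and moves first. The 21-spore follows the points $F_j$, and it can be steered throughout because $18<20$.

Through step 7, the small spore is alone and zigzags with headings $3^\circ$ and $-106^\circ$, using its own angle $109^\circ$. Before its move in step 7, its height is always at least $y_7-\sin3^\circ$. Before step 7, the large spore zigzags with headings $160^\circ$ and $0^\circ$ at height at most $-y_7$. These gaps exceed $7.63$. The first contact occurs at the large spore's update in step 7.

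In steps $6,\dots,1$ the small spore sees the large one directly below it. That is on its right at heading $0^\circ$ and on its left at heading $-106^\circ$, with margin at least $2\sin106^\circ\,|\cos106^\circ|>0.5$. Lemma 1(b) gives the required turns.

In step 0, move the large spore first, to $(1,0)$. The small spore sees it on the left and joins it.

To place the figure, fit it to the position and heading of the waiting large spore at times $t\equiv t_0\pmod{360}$. That heading has a fixed parity, since $160$ is even. By Lemma 2, the small spore can take every heading of one parity at those times, because $\gcd(218,360)=2$. This parity changes with $t_0$, because 109 is odd. So $t_0=0$ or $t_0=1$ works. As before, a sufficiently small generic position error makes the union a packet. ∎

**Lemma 6 (division).** *A cell that is alone can divide into spores of sizes 15, 12 and 12 that move far apart.*

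*Proof.* Start with heading $0^\circ$. Call the 15 leftmost members the *bud* and the other 24 the *core*. We always update the bud first. While they are in range, the turning angle is $106^\circ$, the core can be steered, and the bud follows it.

*Separating the bud.* In the first step, update the bud from left to right. As in Lemma 1(a), it turns right. Steer the core left. In the second step, the bud sees the core on its right, at distance $0.53$ from its heading line, and turns right again. Steer the core left again.

The headings are now $-212^\circ$ and $212^\circ$, and the core is $2(\sin106^\circ+\sin212^\circ)\approx0.86269$ above the bud. Rotate the coordinates so that the bud has heading $0^\circ$. The core then has heading $64^\circ$, and the vector from bud to core is

$$(X_1,Y_1)\approx(0.45715,\,-0.73160).$$

Now proceed in rounds of two steps. In each round the core takes headings $-42^\circ$ and $64^\circ$. In round $i$ the bud takes headings $106^\circ\sigma$ and $0^\circ$, where $\sigma=\operatorname{sign}Y_i$. The vectors from bud to core at the four updates are

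$$(X_i,\ Y_i),\qquad(X_i+0.276,\ Y_i-0.961\sigma),$$

$$(X_i+1.019,\ Y_i-0.961\sigma-0.669),\qquad(X_i+0.019,\ Y_i-0.961\sigma-0.669).$$

Consequently $X_i\approx0.45715\,i$ and $Y_{i+1}\approx Y_i+0.22966-0.96126\,\sigma$. The values $Y_1,\dots,Y_{15}$ are

$$-0.732,\ 0.459,\ -0.272,\ 0.919,\ 0.187,\ -0.545,\ 0.646,\ -0.085,$$

$$1.106,\ 0.374,\ -0.357,\ 0.833,\ 0.102,\ -0.630,\ 0.561.$$

The bud's first turn in each round is correct by the definition of $\sigma$. For its second turn, write the third vector as $(X',Y')$. Then $X'>1.47$ and $|Y'|<1.64$. The core's signed distance to the bud's left is $Y'\cos106^\circ-\sigma X'\sin106^\circ$. This has sign $-\sigma$ and modulus above $0.9$, as required.

For $i\le13$ all four vectors have length below $7.16$. For $i=14$ the longest is $(7.419,-0.338)$, of length below $7.43$. For $i=15$ the first two have length below $7.15$, but the third is $(7.876,-1.069)$.

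At that update the bud, with heading $106^\circ$, is alone. From then on, steer it with alternating headings $164^\circ$ and $222^\circ$.

*Halving the core.* The core, with heading $-42^\circ$, is now alone too, and $\theta_{23}=-149^\circ$. Measure its headings relative to this direction, which we call the axis.

Each of its 12 leftmost members sees the 12 rightmost on the right, and conversely. The members move outward, so this stays true during the step. The core therefore splits into two packets of 12, with relative headings $\pm149^\circ$.

From now on, update the left half before the right half. Suppose they are at distance $y\ge\sin149^\circ$ from the axis, with outward headings. Each sees the other on the side toward which it last turned, with margin at least $2y|\cos149^\circ|-\sin149^\circ>0.36$. By Lemma 1(b) it turns back to relative heading $0^\circ$. In the next step it again turns away from the other half. So outward steps and parallel steps alternate.

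After $i$ outward steps, the halves are $2i\sin149^\circ\approx1.0301\,i$ apart. Through the parallel step following $i=7$, all sensed distances are below $7.29$. In the eighth outward step the left half still sees the right half and moves outward. The right half then faces a transverse gap above $7.72$ and is alone.

Steer the right half with relative headings $-7^\circ$ and $0^\circ$ alternately, and the left half with $142^\circ$ and $149^\circ$. Their transverse gap grows without bound.

*The bud stays out of range.* Return to the coordinates used for the rounds. The bud's horizontal moves alternate between $-0.961$ and $-0.743$. In the same steps, while the halves interact, their horizontal moves alternate between at least $-0.982$ and $+0.743$. The horizontal gap therefore stays above $7.85$. Afterwards, each half moves horizontally by at least $-0.293$ per step, so this gap also grows without bound. ∎

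**Proof of Theorem 1.** Prolong the zigzags in Lemmas 3–6 so that distinct bodies are far apart at the start and end of each figure. There are finitely many figures, so each fits in a disc of some absolute radius $Q\ge3(C+r+10)$. Take $D=30Q$.

Perform fusions and divisions at the founder's initial position, and feedings at the sites. Packets not in use wait at sites already emptied, or at three equally spaced points at distance $D/3$ from the founder's initial position. The number of packets never exceeds three plus the number of emptied sites, so there is always room. All these locations are at least $10Q$ apart. Hence Lemma 2 moves packets between them without unintended contact.

Now follow Listing 1.

```
divide the founder into spores 15, 12, 12
repeat s - 3 times {
  feed the 15-spore up to 21
  feed one 12-spore up to 18
  fuse these two spores into a cell
  divide that cell into spores 15, 12, 12
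}
```
*Listing 1: Production of s spores.*

Each repetition consumes 12 free particles and adds one spore. So $s$ spores require $12s+3$ particles.

For $m\ge2$ cells, take $s=2m$, which is possible because $24m+3\le39m$. Feed $m$ spores up to size 21 and the others up to size 18, and fuse them in pairs. The whole schedule is finite and so has positive probability. ∎

### 4.2 Uniformly random initial states

Independent uniform headings are almost surely not whole degrees. In this subsection we therefore relax the definition of a cell: it is 39 particles in an open disc of radius $\varepsilon$ whose headings agree to within an arbitrary fixed $\delta>0$.

**Theorem 2.** *For every density $\rho>0$ and every $m\ge2$, there are $T<\infty$ and $c_0>0$ with the following property. Place $\lfloor\rho\ell^2\rfloor$ particles on a torus of side $\ell$, with independent uniform positions and headings. With probability tending to one as $\ell\to\infty$, there are at least $c_0\ell^2$ disjoint regions in each of which one cell, feeding on free particles, has become $m$ cells at time $T$.*

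*Proof.* Take a planar configuration from Theorem 1 with $n=39m$, together with its schedule, of length $T$. Every turn in that schedule is decided by strict inequalities. Hence the same turns occur on a small open neighbourhood $U$ of the initial configuration. Shrink $U$ so that the initial and final groups are cells in the relaxed sense, and so that different particles start in disjoint sets.

Let $\Delta$ be a disc containing all initial positions allowed by $U$, with a margin greater than $2T+r$. Particles starting outside $\Delta$ cannot influence these $n$ particles before time $T$.

Call a translate of $\Delta$ *successful* if the following three conditions hold:

- it initially contains exactly $n$ particles;
- they form a configuration in the corresponding translate of $U$;
- their relative update orders in steps $1,\dots,T$ are the prescribed ones.

By the Poisson limit of the multinomial distribution, the probability of success tends to

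$$p_*=e^{-\rho|\Delta|}\,\rho^n\operatorname{vol}(U)\,(n!)^{-T}>0,$$

where the measure on headings is normalized. The relative orders of disjoint sets of particles are independent. So for two disjoint translates, the joint probability tends to $p_*^2$, uniformly in their placement.

The torus contains on the order of $\ell^2$ disjoint translates. By Chebyshev's inequality, the successful fraction converges in probability to $p_*$. ∎

### 4.3 Results for every update order

**Theorem 3.** *(a) For each $k\in\{13,\dots,16\}\cup\{34,\dots,38\}$, there is a nonempty open set of $k$-particle configurations that, in isolation, remain a bounded rotating ring forever under every schedule.*

*(b) Start with one cell and any number of free particles, with the cell and the sites pairwise at least $r+4$ apart. Under every schedule, the number of disjoint structures at time $t$ is at most $39+4(t+1)^2$. Here a structure is any group of two or more particles that are mutually in range.*

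*Proof.* (a) Put $\theta=\theta_{k-1}$. Place the particles at equal spacing on a circle of diameter $1/\sin(\theta/2)<5.5$. Give each the heading of the unit chord that arrives at it counterclockwise. A left turn advances a particle by $\theta$ along this circle.

Consider a particle at angular position $0$. Its heading line cuts off the arc $(-\theta,0)$, and the rest of the circle lies to its left. Another particle, with angular offset $\chi$, is at $\chi$ or $\chi+\theta$ according to whether it has moved yet. Both positions are strictly on the left unless $\chi\in[-2\theta,0)$. This leaves at most $\lfloor k\theta/180^\circ\rfloor$ exceptions.

| $k$ | 13 | 14 | 15 | 16 | 34 | 35 | 36 | 37 | 38 |
|---|---|---|---|---|---|---|---|---|---|
| $\theta$ (degrees) | 24 | 41 | 58 | 75 | 21 | 38 | 55 | 72 | 89 |
| exceptions | 1 | 3 | 4 | 6 | 3 | 7 | 11 | 14 | 18 |

In each case this is less than $(k-1)/2$, so every particle turns left in every order.

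Now perturb the initial state slightly. As long as all turns are left turns, each trajectory is the image of the unperturbed one under a fixed rigid motion close to the identity. The error is thus uniformly small in time. By induction, the same strict inequalities hold forever.

(b) Call a particle *active* if it belongs to the founder or has seen another particle at one of its updates. An inactive particle is within 1 of its site. A particle first activated in the current step is within 2 of its site. Because the sites are $r+4$ apart, neither kind can activate an inactive particle during that step.

So every new activation occurs within $r$ of a previously active particle. By induction, at time $t$ all active particles and their sites lie within $1+(r+2)t$ of the founder's initial position. Comparing areas shows that this disc contains at most $4(t+1)^2$ sites. Finally, two inactive particles are never in range, so every structure contains an active particle. ∎

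A logistic curve with $X(0)=1$, rate $a$ and capacity $K$ reaches $K/2$ at time $\ln(K-1)/a$. By Theorem 3(b), such a curve can describe growth from one founder in these fields only if

$$a=O\!\left(\frac{\ln K}{\sqrt K}\right).$$

No fixed positive logistic rate can therefore hold for all habitat sizes in this regime.

## 5 Discussion and Conclusion

The PPS at its default parameters supports self-replication in a precise material sense (Q1). The offspring are built from free particles and meet the same specification as their parent. One founder can use up any sufficiently dilute field of whole-degree headings, however the sites are arranged, and can reach the largest possible number of cells (Q2). From a uniformly random start, lineages of every size occur at every positive density once the habitat is large enough (Q3). Some structures are permanent in isolation under every order, while logistic growth from one founder in a dilute field cannot have a habitat-independent rate (Q4).

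These statements go beyond what finitely many runs can establish, but they do not explain everything those runs show. Our cells are compact packets, without the extended core and boundary of the cells in [1, 2], and their life cycle includes fusion. The constant $D$ is large, and the successful schedules are very unlikely. In Theorem 2 the founder and its surroundings arise as a rare fluctuation of the initial state, so the required habitat is far larger than any simulated one. Why replication is common in small habitats remains unproved.

Rigorous self-replication goes back to von Neumann's cellular automaton [6]. Berlekamp, Conway and Guy [7] argued for it in the Game of Life. They also observed that a large enough random field contains such machines, and Theorem 2 adapts that argument. Cotler, Hongler and Hudcová [8] study how self-replication relates to computational universality. The idea of using the update order as a program appears in Vielhaber's work on asynchronous cellular automata [9]. Among particle models, Cabaret [10] simulates reproducing vesicles with several particle types and designed forces, and Strozzi [4] places the PPS in a general formal framework.

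The new ingredients here are the steering of packets and the three reactions. Together they yield a complete, hand-checkable life cycle in a system of identical, conserved particles whose motion law was not designed for the proof.
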